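\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt,label=\textup{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\rsd}{rsd}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ind}{\overline K}
\title{Clique partitions and arbitrary simplicial defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35, 05C70}
\keywords{Clique partition, chordal graph, elimination order, triangle packing, stability}

\begin{document}
\begin{abstract}
A vertex order is $s$-defective if the later neighbours of each vertex form a clique once at most $s$ of them are discarded. We determine the largest clique partition number of an $n$-vertex graph with such an order, and all extremal graphs, for every $s$ and every $n$ above one absolute constant. The maximum is $\lfloor(n+s)(n+s+1)/6\rfloor-\binom{s+1}{2}$ for $s\le n/2$, and $\lfloor n^2/4\rfloor$ otherwise. Okechukwu obtained this value for fixed $s$ under a stronger, rooted hypothesis, and conjectured it for all $n$ and $s$. Our theorem proves his conjecture apart from finitely many cases. Edges and triangles suffice for the bound, except for $K_n$ when $s=0$ and $n\equiv4\pmod6$. We also show that a graph whose clique partition number is $d$ below the maximum is within $O(n\sqrt d+1)$ edge changes of an extremal graph. The implied constant is absolute, and the rate is optimal for every $s$.
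\end{abstract}
\maketitle

\section{Introduction}

The clique partition number $\cp(G)$ is the least number of complete subgraphs that together contain each edge of $G$ exactly once. Let $q_3(G)$ be the corresponding minimum when only edges and triangles may be used. Erd\H{o}s, Goodman and P\'osa \cite{EGP} showed that $\cp(G)\le q_3(G)\le\lfloor n^2/4\rfloor$ for graphs of order $n$. Erd\H{o}s, Ordman and Zalcstein \cite{EOZ} asked whether $\cp(G)\le n^2/6+O(n)$ when $G$ is chordal. Okechukwu \cite{O} recently proved this, and found the eventual maximum for graphs of any fixed rooted simplicial defect. We remove the restriction on the defect.

Call a vertex \emph{$s$-simplicial} if its neighbourhood is the union of a clique and at most $s$ further vertices. An order of $V(G)$ is \emph{$s$-defective} if each vertex is $s$-simplicial in the graph induced by itself and the later vertices. The condition $\rsd(G)\le s$ of \cite{O} asks for more: every noncomplete induced subgraph must have two nonadjacent $s$-simplicial vertices. For $s=0$ both conditions describe the chordal graphs \cite{Dirac}. In general they differ. For instance, $K_{3,3}$ with one edge subdivided has a $1$-defective order, but only one $1$-simplicial vertex.

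Write $x_+=\max\{x,0\}$, and use $\vee$ for join and $\sqcup$ for disjoint union. For integers $0\le k\le n/2$ put
\begin{gather*}
 H_s(n,k)=\bigl(K_{(k-s)_+}\sqcup\ind_{\min\{k,s\}}\bigr)\vee\ind_{n-k},\\
 f(k)=k(n-k)-\binom{(k-s)_+}{2},\qquad P_s(n)=\max_{0\le k\le n/2}f(k).
\end{gather*}
We call $k$ \emph{optimal} if it attains this maximum. With $F_n=\lfloor n(n+1)/6\rfloor$, one has \cite[Lemma~6.1]{O}
\[
 P_s(n)=\begin{cases}F_{n+s}-\binom{s+1}{2},&n\ge2s,\\ \lfloor n^2/4\rfloor,&n<2s.\end{cases}
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ such that the following statements hold for every $s\ge0$ and every graph $G$ of order $n\ge N$ with an $s$-defective order.
\begin{enumerate}
\item $\cp(G)\le P_s(n)$.
\item Equality holds if and only if $G\cong H_s(n,k)$ with $k$ optimal, or $n=2s+4$ and $G$ is $K_{s+2,s+2}$ with one edge deleted.
\item $q_3(G)\le P_s(n)$, unless $s=0$, $n\equiv4\pmod6$ and $G=K_n$. In that case $q_3(G)=P_0(n)+1$.
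\end{enumerate}
\end{theorem}

The closest earlier result is \cite[Theorem~1.1]{O}. It gives (i) and the equality graphs when $\rsd(G)\le s$ and $n\ge N_s$, with a threshold depending on $s$. For a defect that grows with $n$, the bound in \cite[Theorem~1.3]{O} is $n^2/6+sn+o(n^2)$. Theorem~\ref{thm:main} gives the exact value, which is $n^2/6+sn/3-s^2/3+O(n)$ for $s\le n/2$. It thus covers the whole range between the chordal bound and the Erd\H{o}s--Goodman--P\'osa bound.

Conjecture~7.1 of \cite{O} states that $P_s(n)$ is the maximum of $\cp(G)$ over graphs of order $n$ with $\rsd(G)\le s$, for all $n$ and $s$. For $s\ge n/2$ this follows from \cite{EGP}, so the next corollary leaves only finitely many pairs $(n,s)$ undecided.

\begin{corollary}\label{cor:main}
The conjecture holds for all $n\ge N$ and all $s$. There is an absolute constant $K$ such that, for all $n$ and $s$, every graph of order $n$ with an $s$-defective order satisfies
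\[
 \cp(G)\le q_3(G)\le P_s(n)+K.
\]
Every noncomplete chordal graph of order $n\ge N$ has a partition into at most $F_n$ edges and triangles.
\end{corollary}

The last assertion strengthens the chordal case of \cite{O}, whose localization argument uses cliques of order greater than three.

Okechukwu also asked how the distance from $G$ to the extremal graphs depends on $n$, $s$ and the deficit in the bound \cite[Section~7]{O}. We answer this up to an absolute factor. Let $\dist(G,H)$ be the least number of edge additions and deletions that make $G$ isomorphic to $H$.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C$ with the following property. Let $G$ have order $n\ge N$ and an $s$-defective order, and put $d=P_s(n)-\cp(G)$. Then there are an integer $0\le a\le n/2$ and an optimal $k$ such that
\begin{gather*}
 |a-k|\le C\sqrt d,\qquad \dist(G,H_s(n,a))\le Cd+2,\\
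 \dist(G,H_s(n,k))\le Cn\sqrt d+2.
\end{gather*}
Conversely, for every $s$ and every integer $1\le r\le n/3-1$, some graph of order $n$ with $\rsd(G)\le s$ has $r^2\le d\le3r^2$ and distance at least $n\sqrt d/7$ from every $H_s(n,k)$ with $k$ optimal.
\end{theorem}

Our proof compares $q_3(G)$ with the signed value of a maximum cut. A signed-degree argument shows that a near-extremal graph is almost complete or has a cut of almost extremal value. This extends the deletion argument of \cite[Theorem~6.2]{O} from integer to real weights, and analyses its near-equality cases. We then show that the deficit of a cut bounds the edit distance to some $H_s(n,a)$ linearly, with a constant independent of $s$. This estimate pays for an unbounded number of exceptional vertices, and replaces the bounded exceptional set of \cite{O}. The use of matchings at exceptional vertices, and of list edge-colouring in the core, comes from \cite[Section~4]{O}. For almost complete graphs we follow the approach of Blumenthal, Lidick\'y, Pehova, Pfender, Pikhurko and Volec \cite{BLPPPV}, who meet a similar pair of extremal configurations in a weighted decomposition problem.

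Section~\ref{sec:setup} collects the tools and the attaining graphs. Section~\ref{sec:signings} finds the cut, and Section~\ref{sec:cuts} proves the linear estimate for it. The partitions are built in Section~\ref{sec:partitions}, and the theorems are deduced in Section~\ref{sec:exact}. Section~\ref{sec:open} records what remains open.

\section{Tools and the attaining graphs}\label{sec:setup}

Graphs are finite and simple. Asymptotic notation refers to sequences with $n\to\infty$, along which $s$ may vary arbitrarily. The restriction of an $s$-defective order to an induced subgraph is again $s$-defective. For a partition $V(G)=A\sqcup B$, put
\[
 w(A,B)=e(A,B)-e(A)-e(B),\qquad w(G)=\max_{A\sqcup B=V(G)}w(A,B).
\]
Edges inside $A$ or inside $B$ are \emph{internal}, and the others are \emph{cross edges}. The value $w(G)$ is nonnegative and is attained exactly at the maximum cuts. We write $h(G)$ for the number of nonadjacent pairs of $G$.

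We use four published results.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The maximum number $\nu(G)$ of edge-disjoint triangles and its fractional relaxation $\nu^*(G)$ satisfy $\nu(G)\ge\nu^*(G)-o(n^2)$, uniformly over graphs of order $n$ \cite{HR}.
\item A graph of maximum degree $\Delta$ has a proper edge-colouring from any lists of size at least $3\Delta/2$ \cite{BKW}.
\item If $n$ is sufficiently large, every graph of order $n$ with minimum degree at least $0.95n$, all degrees even and number of edges divisible by three decomposes into triangles \cite{BKLO,Dross}.
\item $K_m$ decomposes into copies of $K_4$ when $m\equiv1,4\pmod{12}$ \cite{Hanani}.
\end{enumerate}
We also need the increments of $P_s$, computed in \cite[Lemma~6.1]{O}:
\begin{equation}\label{eq:increments}
 p_s(i):=P_s(i)-P_s(i-1)=\min\left\{\left\lfloor\frac i2\right\rfloor,\left\lfloor\frac{i+s+1}3\right\rfloor\right\}.
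\end{equation}
Throughout, let
\[
 \kappa=\min\{n/2,(n+s)/3\}.
\]
In $H_s(n,k)$, the first $k$ vertices form the \emph{core} and the other $n-k$ are the \emph{pages}. Part (i) of the next lemma is contained in \cite{O}.

\begin{lemma}\label{lem:models}
Let $n\ge2$ and $0\le k\le n/2$.
\begin{enumerate}
\item $\rsd(H_s(n,k))\le s$ and $\cp(H_s(n,k))=f(k)$.
\item Every optimal integer differs from $\kappa$ by less than one.
\item If $r$ is the distance from $k$ to the nearest optimal integer, then $r^2\le P_s(n)-f(k)\le3r^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pages are $s$-simplicial and pairwise nonadjacent, and an induced subgraph with at most one page is chordal. This gives the bound on $\rsd$. Give weight $1$ to the core--page edges and weight $-1$ to the core edges. The total is $f(k)$, while a clique with $j$ core vertices has weight at most $j-\binom j2\le1$. Hence $\cp\ge f(k)$. The core has a proper edge-colouring with at most $k\le n-k$ colours. Using pages as colours puts every core edge in a triangle, and leaves $f(k)$ parts in all.

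For the other assertions, observe that
\[
 f(k+1)-f(k)=\min\{n-2k-1,\ n+s-3k-1\}.
\]
This is positive for $k\le\kappa-1$ and negative for $k\ge\kappa$, which proves (ii). It decreases by two or three whenever $k$ increases by one. So on the $i$th step away from the optimal integers, $f$ drops by at least $2i-1$ and at most $3i$. Summing proves (iii).
\end{proof}

The additional graph in Theorem~\ref{thm:main}(ii) is triangle-free and has $(s+2)^2-1=P_s(2s+4)$ edges. Deleting an end of the missing edge, which has degree $s+1$, leaves $H_s(2s+3,s+1)$. Thus this graph has an $s$-defective order and attains the bound.

\section{Real signings}\label{sec:signings}

A \emph{signing} of $G$ is a function $z:E(G)\to[-1,1]$ whose sum on every triangle is at most one. Set $z_{xy}=0$ when $xy$ is not an edge, including when $x=y$. Write
\[
 Z(G)=\sum_{e\in E(G)}z_e,\qquad \sigma(x)=\sum_{y\in V(G)}z_{xy},
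\]
and call $\sigma(x)$ the \emph{signed degree} of $x$. By linear programming duality, there are edge weights $y_e\in[0,1]$ with total $\nu^*(G)$ and with sum at least one on every triangle. Then $z=1-2y$ is a signing. Since $q_3(G)=e(G)-2\nu(G)$, (T1) shows that this signing satisfies
\begin{equation}\label{eq:dual}
 Z(G)\ge q_3(G)-o(n^2).
\end{equation}

\subsection{Signed degrees}

Let $z$ be any signing, let $uv$ be an edge with $z_{uv}\ge0$, and let $x\notin\{u,v\}$. If $x$ is adjacent to both $u$ and $v$, then $z_{ux}+z_{vx}\le1-z_{uv}$. Otherwise one of the two terms vanishes. In either case
\begin{equation}\label{eq:pair}
 z_{ux}+z_{vx}\le1.
\end{equation}

Suppose now that $v$ is $s$-simplicial. Write $V(G)=\{v\}\sqcup Q\sqcup X\sqcup R$, where $N(v)=Q\cup X$, the set $Q$ is a clique, and $|X|\le s$. Put
\[
 q=|Q|,\qquad S=\sum_{u\in Q}z_{vu},\qquad S_X=\sum_{x\in X}z_{vx},\qquad \rho(u)=\sum_{r\in R}(1-z_{ur}).
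\]
For $u\in Q$ with $z_{uv}\ge0$, use the triangle inequalities on $Q\setminus\{u\}$ and \eqref{eq:pair} on $X$. This gives
\begin{align}
 \sigma(u)+\sigma(v)&\le2z_{uv}+(q-1)(1-z_{uv})+|X|+|R|-\rho(u)\nonumber\\
 &\le n+1-qz_{uv}-\rho(u).\label{eq:star}
\end{align}
If $S>0$, choose $u_0\in Q$ for which $\zeta=z_{vu_0}$ is largest. Adding $\sigma(v)=S+S_X$ to \eqref{eq:star} yields
\begin{equation}\label{eq:key}
 \sigma(u_0)+2\sigma(v)+(q\zeta-S)+(s-S_X)+\rho(u_0)\le n+s+1.
\end{equation}
The last three terms on the left are nonnegative.

\begin{lemma}\label{lem:total}
If $G$ has order $n$ and an $s$-defective order, then every signing satisfies $Z(G)\le P_s(n)+n$.
\end{lemma}
\begin{proof}
Assume $n\ge1$, and let $\mu$ be the minimum signed degree. If some edge $uv$ has nonnegative weight, then \eqref{eq:pair} gives $\sigma(u)+\sigma(v)\le n$. Otherwise $\mu\le0$. Hence $\mu\le n/2$. If $\mu\le s$, it follows that $3\mu\le n+s$. If $\mu>s$, then $S>0$ at an $s$-simplicial vertex, and \eqref{eq:key} gives $3\mu\le n+s+1$. By \eqref{eq:increments}, we have $\mu\le p_s(n)+1$ in both cases. Delete a vertex of signed degree $\mu$ and apply induction.
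\end{proof}

\subsection{From a signing to a cut}

For vertices $u,v$, define
\[
 \varphi(u,v)=\sum_{x\in V(G)}\bigl(1-\max\{z_{ux},z_{vx}\}\bigr).
\]

\begin{lemma}\label{lem:twostars}
For every signing and all vertices $u,v$, we have $Z(G)\le w(G)+2n\varphi(u,v)$.
\end{lemma}
\begin{proof}
Let $\delta_x\ge0$ be the term of $\varphi(u,v)$ indexed by $x$. Put $A=\{x:z_{vx}\ge z_{ux}\}$ and $B=V(G)\setminus A$, and consider an edge $xy$ inside $A$. If $\delta_x,\delta_y<1$, then $vxy$ is a triangle, so $z_{xy}\le-1+\delta_x+\delta_y$. Otherwise $z_{xy}\le1\le-1+2(\delta_x+\delta_y)$. The same argument with $u$ applies inside $B$. Cross edges have weight at most one, and summing over all edges proves the lemma.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Consider a sequence of graphs $G$ with $n\to\infty$, each with an $s$-defective order, such that $q_3(G)\ge P_s(n)-o(n^2)$. Along some subsequence, either $h(G)=o(n^2)$ or $w(G)\ge P_s(n)-o(n^2)$.
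\end{proposition}
\begin{proof}
By \eqref{eq:dual}, there are signings and positive numbers $\varepsilon\to0$ with $Z(G)\ge P_s(n)+n-\varepsilon^2n^2$. As long as the current graph, of order $i$, has a vertex of signed degree less than $p_s(i)-\varepsilon n$, delete that vertex. After $t$ deletions, Lemma~\ref{lem:total} applied to the remaining graph gives
\[
 Z(G)\le P_s(n)+n-t\varepsilon n.
\]
The process therefore stops with $t\le\varepsilon n$. Deleting $o(n)$ vertices changes each of $Z(G)$, $w(G)$, $h(G)$ and $P_s(n)$ by $o(n^2)$. We may thus assume that
\begin{equation}\label{eq:mindeg}
 Z(G)\ge P_s(n)-o(n^2),\qquad \min_x\sigma(x)\ge\kappa-o(n).
\end{equation}
Pass to a subsequence on which $\min\{s/n,1/2\}$ tends to a limit $\theta$. By Lemma~\ref{lem:twostars}, it is enough to show that $h(G)=o(n^2)$ or to find $u,v$ with $\varphi(u,v)=o(n)$.

First suppose $\theta=1/2$, so that all signed degrees are at least $n/2-o(n)$. Let $uv$ be an edge of maximum weight $\xi$. From $\sigma(v)\le\xi n$ we obtain $\xi\ge1/2-o(1)$. Every $x\notin\{u,v\}$ satisfies $z_{ux}+z_{vx}\le\max\{\xi,1-\xi\}$, and summing forces $\xi=1-o(1)$. Moreover, $\min\{z_{ux},z_{vx}\}\le1-\xi$ for every $x$. Consequently
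\[
 n-o(n)\le\sigma(u)+\sigma(v)\le n-\varphi(u,v)+(1-\xi)n,
\]
and $\varphi(u,v)=o(n)$.

Now suppose $\theta<1/2$. For large $n$ we have $\kappa=(n+s)/3$, and
\[
 \lambda:=\kappa-s=n-2\kappa=\Omega(n).
\]
Take an $s$-simplicial vertex $v$ and use the notation of \eqref{eq:key}. By \eqref{eq:mindeg}, $S\ge\lambda-o(n)$, so $\zeta$ is bounded away from zero. Comparing \eqref{eq:key} with \eqref{eq:mindeg} shows that $\sigma(v)=\kappa+o(n)$, and that the three nonnegative terms in \eqref{eq:key} are $o(n)$. Since $S_X\le|X|\le s$, we obtain
\begin{equation}\label{eq:tight}
\begin{gathered}
 S=\lambda+o(n),\qquad \sum_{u\in Q}(\zeta-z_{vu})=o(n),\\
 |X|=s-o(n),\qquad \sum_{x\in X}(1-z_{vx})=o(n).
\end{gathered}
\end{equation}
Pass to a further subsequence on which $|R|/n$ converges.

Assume that $|R|=o(n)$. If $\theta=0$, then the clique $Q$ has $n-o(n)$ vertices, and $h(G)=o(n^2)$. If $\theta>0$, then \eqref{eq:tight} provides $x\in X$ with $z_{vx}=1-o(1)$, and also gives $\sum_y(-z_{vy})_+=o(n)$. Every $y\in N(v)$ satisfies
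\[
 z_{xy}\le(1-z_{vx})+(-z_{vy})_+,
\]
whether or not $xy$ is an edge. Hence $\sigma(x)\le1+|R|+o(n)=o(n)$, contrary to \eqref{eq:mindeg}.

It remains to treat $|R|=\Omega(n)$. By \eqref{eq:tight}, there is a set $Q'\subseteq Q$ containing $u_0$, with $|Q\setminus Q'|=o(n)$, on which $z_{vu}=\zeta-o(1)$ uniformly. These weights are positive for large $n$. Thus \eqref{eq:star} gives, uniformly for $u\in Q'$,
\[
 \rho(u)\le n-\lambda-2\kappa+o(n)=o(n).
\]
For each $u\in Q'\setminus\{u_0\}$, averaging over $R$ produces $r\in R$ with $z_{ur}$ and $z_{u_0r}$ both $1-o(1)$. The triangle $u_0ur$ then forces $z_{u_0u}\le-1+o(1)$, again uniformly. Using this on $Q$, and \eqref{eq:pair} on $X\cup R$, we find
\[
 2\kappa-o(n)\le\sigma(u_0)+\sigma(v)\le(S-q)+(n-q)+o(n).
\]
Since $S=\lambda+o(n)$ and $n-2\kappa=\lambda$, this says that $q\le S+o(n)$. Therefore
\[
 \varphi(u_0,v)\le1+(q-S)+\sum_{x\in X}(1-z_{vx})+\rho(u_0)=o(n).\qedhere
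\]
\end{proof}

\section{Linear stability of cuts}\label{sec:cuts}

The inequality $w(G)\le P_s(n)$ for graphs with an $s$-defective order is \cite[Corollary~6.3]{O}. We give a different proof, which also controls the structure of $G$ and is valid for all $n$ and $s$.

\begin{lemma}\label{lem:cut}
Let $G$ have order $n$ and an $s$-defective order. Let $V(G)=A\sqcup B$ with $a=|A|\le b=|B|$, and put $\Gamma=P_s(n)-w(A,B)$.
\begin{enumerate}
\item $\Gamma\ge P_s(n)-f(a)\ge0$.
\item Some copy of $H_s(n,a)$ with core $A$ and page set $B$ differs from $G$ in at most $25\Gamma+2$ pairs.
\item If $\Gamma=0$, then $G$ is one of the graphs in Theorem~\ref{thm:main}\textup{(ii)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\alpha=(a-s)_+$ and $x=\omega(G[A])$. Choose an $\alpha$-set $U\subseteq A$ containing a clique of order $\min\{x,\alpha\}$. Let $H$ be the copy of $H_s(n,a)$ whose edges are the pairs inside $U$ and the pairs between $A$ and $B$. Suppose that $G$ and $H$ differ in $m$ pairs, of which $M$ lie inside $U$. The cut has value $f(a)$ in $H$. In passing from $H$ to $G$, each change inside $U$ raises this value by one, and each other change lowers it by one. Thus
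\begin{equation}\label{eq:edits}
 w(A,B)=f(a)-m+2M.
\end{equation}
If $x\ge\alpha$, then $M=0$ and $\Gamma=P_s(n)-f(a)+m$, which gives all three statements.

Assume that $j=\alpha-x\ge1$. Then $x\ge1$ and $\alpha\ge j+1$. Put $\beta=b-s$ and $y=\min\{\omega(G[B]),\beta\}$. We claim that at least $j(\beta-y)$ pairs between $A$ and $B$ are nonadjacent. This is trivial if $y=\beta$, so let $y=\omega(G[B])$. In the defective order, a vertex of $B$ has at most $s+x$ later neighbours in $A$, and a vertex of $A$ has at most $s+y$ later neighbours in $B$. Consider a final segment of the order with $s+x+i$ vertices in $A$ and $s+y+i'$ vertices in $B$, where $i,i'\ge1$. Its first vertex misses at least $i'$ later vertices of $B$ if it lies in $A$, and at least $i$ later vertices of $A$ if it lies in $B$. By induction on $i+i'$, the segment contains at least $ii'$ nonadjacent pairs across the cut. The whole order has $i=j$ and $i'=\beta-y$, proving the claim.

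Counting also the edges of a clique on each side, we obtain
\begin{align*}
 w(A,B)&\le ab-j(\beta-y)-\binom{\alpha-j}2-\binom y2\\
 &=f(a)-j(b-a)-\frac{(y-j)(y-j-1)}2.
\end{align*}
A product of two consecutive integers is nonnegative, so
\begin{equation}\label{eq:gamma}
 \Gamma\ge P_s(n)-f(a)+j(b-a).
\end{equation}
This proves (i).

Let $\ell=\lceil j/3\rceil$. Then $1\le\ell\le j$ and $3\ell+1\le j+3\le\alpha+2$. Also
\[
 P_s(n)-f(a)\ge f(a-\ell)-f(a)=\ell\alpha-\ell(b-a)-\frac{\ell(3\ell+1)}2.
\]
Substitution in \eqref{eq:gamma} gives
\[
 \Gamma\ge\frac{\ell(\alpha-2)}2\ge\frac{j(\alpha-2)}6.
\]
Every nonadjacent pair in $U$ contains one of the $j$ vertices outside the chosen clique, so $M\le j(\alpha-1)$. If $\alpha\ge3$, then $\Gamma>0$ and $M\le2j(\alpha-2)\le12\Gamma$. If $\alpha=2$, then $M=1$. In both cases \eqref{eq:edits} gives $m\le\Gamma+2M\le25\Gamma+2$, proving (ii).

Finally let $\Gamma=0$. Then $\alpha=2$, the set $A$ is independent, and \eqref{eq:gamma} shows that $a=b=s+2$ is optimal. By \eqref{eq:edits}, $m=2$. Besides the pair $U$, the graphs differ in one missing cross edge or in one edge inside $B$. In the first case $G$ is $K_{s+2,s+2}$ with an edge deleted. In the second, $G\cong H_s(n,s+2)$.
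\end{proof}

\section{Partitions into edges and triangles}\label{sec:partitions}

The two constructions below make no use of elimination orders. In both we set $\gamma=1/100$.

\subsection{Near a complete cut}

\begin{lemma}\label{lem:construction}
For every $\varepsilon>0$ there is $\eta>0$ with the following property. Let $(A,B)$ be a maximum cut of a graph $G$ of order $n\ge200$, and let $U\subseteq A$ satisfy
\[
 |A|\ge\frac n4,\qquad |B|\ge\frac32|U|+\frac n8.
\]
Let $H$ consist of all pairs inside $U$ and all pairs between $A$ and $B$, and suppose that $G$ and $H$ differ in $m\le\eta n^2$ pairs. Then $q_3(G)\le w(G)+\varepsilon m$. If $m\le\gamma n$, then $q_3(G)\le w(G)$.
\end{lemma}
\begin{proof}
Take $\eta\le\gamma^2/2$. Let $T$ be the set of vertices lying in more than $\gamma n$ of the $m$ differing pairs. Then
\[
 t=|T|\le\frac{2m}{\gamma n}\le\gamma n.
\]
We choose edge-disjoint triangles in three stages, each triangle having one internal edge and two cross edges. If $L$ internal edges remain uncovered, then taking all uncovered edges singly gives a partition with
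\begin{equation}\label{eq:count}
 e(G)-2\bigl(e(A)+e(B)-L\bigr)=w(G)+2L
\end{equation}
parts.

\emph{Edges at $T$.} Treat the vertices $x\in T$ in turn. Let $I$ and $J$ be the sets of neighbours of $x$ outside $T$ on its own side and on the opposite side, respectively. Since the cut is maximum, $|J|\ge|I|-t$. Choose a maximal matching of unused edges between $I$ and $J$, and extend its edges to triangles through $x$. At a vertex outside $T$, this whole stage uses at most $t$ edges of $G-T$.

Suppose that $t+\ell$ vertices of $I$ are unmatched, where $\ell>0$. At least $\ell$ vertices of $J$ are then unmatched. Between $\ell$ unmatched vertices on each side, every pair is a nonedge or an edge used earlier. Hence $\ell^2\le m+t\ell$, and $\ell\le\sqrt m+t$. Allowing also for the edges from $x$ to $T$, at most $\sqrt m+3t$ internal edges at $x$ stay uncovered.

\emph{Edges inside $B\setminus T$.} These form a graph with at most $m$ edges and maximum degree at most $\gamma n$. For each such edge $rr'$ in turn, choose an apex in $A\setminus T$ that is joined to $r$ and $r'$ by unused edges, and has served as an apex fewer than $\gamma n$ times in this stage. At most $\gamma n$ vertices of $A$ lie in $T$. Each of $r,r'$ excludes at most $\gamma n$ others by nonadjacency, at most $\gamma n$ through the first stage, and at most $\gamma n$ through the present stage. The load condition excludes at most $m/(\gamma n)\le\gamma n$. Since $8\gamma n<|A|$, an apex is always available. This stage uses at most $2(\gamma n+1)\le3\gamma n$ cross edges at each vertex of $A$.

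\emph{Edges inside $A\setminus T$.} These form a graph of maximum degree at most $|U|+\gamma n$. Give the edge $uu'$ the list of vertices of $B\setminus T$ joined to both $u$ and $u'$ by unused edges. This list has size at least
\[
 |B|-\gamma n-2(\gamma n+\gamma n+3\gamma n)=|B|-11\gamma n\ge\frac32(|U|+\gamma n).
\]
By (T2), there is a proper edge-colouring from the lists. Each edge forms a triangle with its colour, and these triangles are edge-disjoint because the colouring is proper.

Only internal edges meeting $T$ can remain uncovered. Therefore
\[
 2L\le2t(\sqrt m+3t)\le\frac4\gamma\left(\sqrt\eta+\frac{6\eta}\gamma\right)m,
\]
which is at most $\varepsilon m$ for small $\eta$. If $m\le\gamma n$, then $T$ is empty and $L=0$. Both conclusions follow from \eqref{eq:count}.
\end{proof}

\subsection{Near a complete graph}

\begin{lemma}\label{lem:complete}
There is $\eta_0>0$ such that every graph $G$ of sufficiently large order $n$ with $h(G)\le\eta_0n^2$ satisfies $\cp(G)\le n^2/10$. Moreover, $q_3(G)\le F_n$, unless $G=K_n$ and $n\equiv4\pmod6$, in which case $q_3(G)=F_n+1$.
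\end{lemma}
\begin{proof}
Write $h=h(G)$, and take $\eta_0\le\gamma^2/2$. By (T4), a complete graph on at most $n+8$ vertices containing $V(G)$ decomposes into four-vertex blocks. Restrict the blocks to $V(G)$. At most $h$ of them contain a nonadjacent pair of $G$; replace these by their single edges. For large $n$ this gives
\[
 \cp(G)\le\frac16\binom{n+8}2+5h\le\frac{n^2}{10}.
\]

For $q_3$, let $T$ be the set of vertices lying in more than $\gamma n$ nonadjacent pairs, so that $t=|T|\le2h/(\gamma n)\le\gamma n$. For each $x\in T$ in turn, take a maximal matching of unused edges in $N(x)\setminus T$, and extend it to triangles through $x$. If $\ell$ vertices are unmatched, then $\binom\ell2\le h+t\ell/2$, so $\ell\le\sqrt{2h}+t+1$. Take the uncovered edges meeting $T$ singly. For small $\eta_0$ and large $n$, their number is at most
\[
 t\bigl(\sqrt{2h}+2t+1\bigr)\le h/4.
\]

The unused edges form a graph $G'$ on $V(G)\setminus T$, of order $n'\ge0.99n$ and minimum degree at least $0.97n'$. Let $O$ be its set of odd-degree vertices. We remove a subgraph of maximum degree at most three so that (T3) applies to the rest.

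If $|O|\ge n'/10$, then $G'[O]$ has even order and minimum degree at least $|O|/2$, so it has a perfect matching. Replace one matching edge by a path with the same ends that uses no other matching edge. Its length can be chosen from $\{1,2,3\}$ so that the number of remaining edges is divisible by three. If $|O|<n'/10$, pair up $O$ and join the pairs by vertex-disjoint paths of length two. If necessary, add a disjoint cycle of length four or five to correct the number of edges. The minimum degree allows all these choices to be made greedily.

Take the removed edges singly and decompose the rest by (T3). The resulting partition of $G$ has $p$ parts, of which $L$ are single edges, where
\begin{equation}\label{eq:leave}
 3p=\binom n2-h+2L,\qquad 2L\le\frac h2+\max\left\{|O|+4,\ \frac n5+10\right\}.
\end{equation}
The term $h/2$ can be omitted when $T$ is empty. Since $\binom{n+1}2\not\equiv2\pmod3$, we have $p\le F_n$ whenever
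\begin{equation}\label{eq:enough}
 2L-h\le n+1.
\end{equation}

If $h\ge6$, then \eqref{eq:leave} implies \eqref{eq:enough}. Suppose $h\le5$, so that $T$ is empty. For odd $n$ we have $|O|\le10$, and \eqref{eq:enough} holds. For even $n$ it suffices that $|O|-h\le n-3$. This is clear if $h\ge3$. If $h\in\{1,2\}$, the complement of $G$ has at least two vertices of degree one, so $|O|\le n-2$ and it holds again.

There remains $G=K_n$ with $n$ even. Every partition into edges and triangles has at least $n/2$ single edges, and their number is congruent to $\binom n2$ modulo three. Ours has at most $n/2+2$, so it is a minimum partition. It has $L=n/2$ if $n\equiv0,2\pmod6$, and $L=n/2+1$ if $n\equiv4\pmod6$. By \eqref{eq:leave}, $p$ equals $F_n$ and $F_n+1$, respectively.
\end{proof}

\section{Exactness and stability}\label{sec:exact}

Fix $\eta_0$ as in Lemma~\ref{lem:complete}, and put $\Gamma(G)=P_s(n)-w(G)$. If $G$ has an $s$-defective order, then $0\le\Gamma(G)\le n^2/4$ by Lemma~\ref{lem:cut}(i).

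\begin{proposition}\label{prop:transfer}
There are absolute constants $c>0$ and $n_0$ such that, for every $s$, every graph $G$ of order $n\ge n_0$ with an $s$-defective order and with $h(G)>\eta_0n^2$ satisfies
\[
 q_3(G)\le P_s(n)-c\,\Gamma(G).
\]
\end{proposition}
\begin{proof}
Otherwise, for every integer $j\ge2$ there are a value of $s$ and such a graph, of order at least $j$, with
\begin{equation}\label{eq:counter}
 P_s(n)-q_3(G)<\Gamma(G)/j.
\end{equation}
Proposition~\ref{prop:dichotomy} applies to this sequence. Its first alternative is excluded, so $\Gamma=\Gamma(G)=o(n^2)$ along a subsequence.

Take a maximum cut $(A,B)$ with $a=|A|\le|B|$. Lemma~\ref{lem:cut} gives a copy of $H_s(n,a)$ with core $A$ that differs from $G$ in $m\le25\Gamma+2=o(n^2)$ pairs. Let $U$ be its core clique, of order $(a-s)_+$. The same lemma gives $P_s(n)-f(a)=o(n^2)$, so $a=\kappa+o(n)$ by Lemma~\ref{lem:models}. In particular $a\ge n/3-o(n)$. If $s\ge n/2$, then $U$ is empty and $|B|\ge n/2$. If $s<n/2$, then
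\[
 |B|-\frac32|U|=n-\kappa-\frac32(\kappa-s)+o(n)=\frac{n+4s}6+o(n).
\]
Thus Lemma~\ref{lem:construction} applies with $\varepsilon=1/54$ for large $j$.

If $m\le n/100$, it gives $q_3(G)\le w(G)=P_s(n)-\Gamma$. Otherwise $m>2$, so $\Gamma\ge1$ and $m\le27\Gamma$. It then gives
\[
 q_3(G)\le w(G)+\frac m{54}\le P_s(n)-\frac\Gamma2.
\]
Both bounds contradict \eqref{eq:counter}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $N$ above the thresholds in Lemma~\ref{lem:complete} and Proposition~\ref{prop:transfer}, and large enough that $F_n\ge n^2/6$ and $P_1(n)\ge F_n+1$ for $n\ge N$. Note that $P_0(n)=F_n$ and that $P_s(n)$ is nondecreasing in $s$.

If $h(G)\le\eta_0n^2$, then Lemma~\ref{lem:complete} gives (iii), and also $\cp(G)\le n^2/10<P_s(n)$. If $h(G)>\eta_0n^2$, then
\begin{equation}\label{eq:final}
 \cp(G)\le q_3(G)\le P_s(n)-c\,\Gamma(G)\le P_s(n).
\end{equation}
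This proves (i) and (iii). Equality in (i) forces $\Gamma(G)=0$, so Lemma~\ref{lem:cut}(iii) shows that $G$ is one of the listed graphs. We checked in Section~\ref{sec:setup} that all of them attain the bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A graph with $\rsd(G)\le s$ has an $s$-defective order, and Lemma~\ref{lem:models}(i) supplies attaining graphs in this smaller class. This proves the first assertion. For the second, take $K=\binom N2$, which covers the orders below $N$ by single edges. The third is Theorem~\ref{thm:main}(iii) with $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
If $h(G)\le\eta_0n^2$, then $d\ge n^2/6-n^2/10\ge\Gamma(G)/4$. Otherwise \eqref{eq:final} gives $d\ge c\,\Gamma(G)$. Hence $\Gamma(G)\le C_1d$ for an absolute constant $C_1$. Let $a$ be the order of the smaller side of a maximum cut, and let $k$ be a nearest optimal integer. Lemmas~\ref{lem:cut} and \ref{lem:models}(iii) give
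\[
 \dist(G,H_s(n,a))\le25C_1d+2,\qquad |a-k|\le\sqrt{C_1d}.
\]
The graph $H_s(n,i+1)$ is obtained from $H_s(n,i)$ by changing the neighbourhood of one page. Thus $\dist(H_s(n,a),H_s(n,k))\le n|a-k|$. Since $d\le n^2/4$, we have $d\le n\sqrt d$, and the third bound follows.

For the converse, let $k_0>n/3-1$ be the least optimal integer, and take $G=H_s(n,k_0-r)$. By Lemma~\ref{lem:models}, $\rsd(G)\le s$ and $r^2\le d\le3r^2$. At least $n/2$ vertices of $G$ have degree $k_0-r$, whereas $H_s(n,k)$ has minimum degree at least $k_0$ for every optimal $k$. Each edge change affects two degrees, so at least $nr/4\ge n\sqrt d/7$ changes are needed.
\end{proof}

\section{Open problems}\label{sec:open}

We have not proved Okechukwu's conjecture at orders below $N$. Our argument gives no numerical value for $N$, which depends on the thresholds in (T1) and (T3), so the remaining finite check is not a practical one. The case $s=0$, that $\cp(G)\le F_n$ for every chordal graph of every order, is among those left open.

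Theorem~\ref{thm:main}(iii) has further exceptions at small orders: for example, $q_3(K_5)=6$ and $F_5=5$. Does every graph of order $n$ with an $s$-defective order satisfy $q_3(G)\le P_s(n)+1$? By Theorem~\ref{thm:main}, this too can fail for only finitely many pairs $(n,s)$ with $s<n/2$.

\end{document}
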